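\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bN{\mathbf{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\sS{\mathsf{S}}
\newcommand\sM{\mathsf{M}}
\newcommand\sU{\mathsf{U}}
\newcommand\aff{\textup{aff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
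\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Centers of quantum cyclotomic wreath algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center and the cocenter of the quantum cyclotomic wreath algebras attached to an arbitrary symmetric superalgebra over an arbitrary commutative ring. In rank at least two, the center of the quantum affine wreath algebra surjects onto the center of a cyclotomic quotient if and only if the quantum parameter is invertible. The cocenter does not depend on the parameters. The same argument covers the degenerate algebras.
\end{abstract}

\maketitle

\section{Introduction}

The center of an affine Hecke algebra of type $A$ is the ring of symmetric Laurent polynomials. It is much harder to decide whether these polynomials exhaust the center of each cyclotomic quotient. Rosso and Savage \cite{RS20} generalized both families of algebras. To a symmetric superalgebra $A$ and a scalar $z$ they attached the \emph{quantum affine wreath algebra} $H_n^\aff(A,z)$. It has a quotient $H_n^f(A,z)$ for each monic polynomial $f$ with even central coefficients and invertible constant term. They proved that the center of $H_n^\aff(A,z)$ consists of the symmetric Laurent polynomials with central coefficients \cite[Th.~3.16]{RS20}, and they constructed a symmetrizing trace $\tr_f^n$ on $H_n^f(A,z)$ \cite[Th.~4.16]{RS20}. We extend the first theorem to all cyclotomic quotients, and we strengthen the second by finding all traces.

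Let $\kk$ be any commutative ground ring and let $d=\deg f\ge1$. Our main result is that, for $n\ge2$,
\[
 Z\big(H_n^\aff(A,z)\big)\to Z\big(H_n^f(A,z)\big)\ \text{ is surjective}
 \quad\Longleftrightarrow\quad z\in\kk^\times .
\]
When $z$ is invertible, every central element is a symmetric polynomial of degree at most $nd-1$, and this bound is optimal. For every $z$, we give an explicit isomorphism of $\kk$-modules
\[
 \bigoplus_{n\ge0}C\big(H_n^f(A,z)\big)\cong\Sym\Big(\bigoplus_{k\ge1}C(A)^{\oplus d}\Big),
\]
where $C$ denotes the cocenter and the $k$-th summand on the right has weight $k$. We do not assume that $C(A)$ is projective, or that any integer is invertible in $\kk$.

We work with a slightly larger family that also contains the degenerate algebras. The results compare with earlier work as follows.
\begin{enumerate}
\item When $A=\kk$, the algebra $H_n^f(A,z)$ is an Ariki--Koike algebra, and surjectivity is the \emph{center conjecture} \cite[Conj.~3.1]{McG12}. Francis and Graham \cite{FG06} proved it in level one. Hu, Mathas, Shi and Webster \cite{HMSW26} recently proved it in all levels, over fields and integral domains. They use the geometry of quiver varieties and the cocenter basis of Hu and Shi \cite{HS22}. For $A=\kk$, our contribution is an elementary proof, which uses neither of these inputs.
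\item In the degenerate case with $A=\kk$, surjectivity is a theorem of Brundan \cite{Bru08}. We extend it to the cyclotomic wreath product algebras of \cite{Sav20} for every symmetric $A$.
\item For general $A$, bases, Frobenius forms and simple modules have been studied by Mathas and Stroppel \cite{MS26}, in a framework that also unifies the quantum and degenerate cases. To our knowledge, the center and cocenter had not been determined for general $A$. New examples include modular group algebras and zigzag algebras.
\end{enumerate}

The paper is organized as follows. Section~\ref{sec:def} defines the algebras. Section~\ref{sec:trace} expresses their trace form as an iterated residue, and Section~\ref{sec:span} gives a spanning set for the cocenter. In Section~\ref{sec:center} we pair this set with symmetric polynomials. The leading terms of the pairing define an endomorphism of a symmetric algebra. After a specialization, we show that this endomorphism is surjective by taking $n$ large, and we deduce that it is injective for every $n$. Theorems~\ref{cocenter} and~\ref{center} and Corollary~\ref{main} follow.

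Several ingredients have precedents. The conjugates $r'_i$ and the associated Markov traces follow Lambropoulou \cite{Lam99}. The kernel in the residue formula is related to the bubble slides of \cite{BSW20} and to shuffle algebras \cite{Neg14}. Products of cycles are used to span cocenters in \cite{GP93,HS22}. The filtration by polynomial degree is modeled on \cite{Bru08}, and the idea of letting $n$ grow goes back to \cite{FH59}. We do not treat Frobenius algebras that are not symmetric.

\section{Definitions}\label{sec:def}

Throughout, $\kk$ is a commutative ring. Algebras and modules are $\Z/2$-graded. Commutators, centers, tensor products and permutations of tensor factors obey the sign rule. The \emph{cocenter} of an algebra $D$ is $C(D)=D/[D,D]$, and $[u]$ denotes the class of $u$. A \emph{trace} on $D$ is a linear map $D\to\kk$ that factors through $C(D)$. Cocenters commute with base change and with tensor products. The paper \cite{RS20} excludes characteristic two in the super case. In characteristic two all signs disappear, and we apply its results to the underlying ungraded algebras.

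\subsection{Quantum wreath algebras}

Let $A\neq0$ be an algebra with a finite homogeneous basis $B$ and an even trace $\tr$ for which $B$ has a dual basis: $\tr(b^\vee b')=\delta_{b,b'}$. We also write $\tr$ for the product trace on $A^{\otimes n}$, and $\tr_i$ for $\tr$ applied to the $i$-th factor. Put
\[
 R=A[X],\qquad R^{\otimes n}=A^{\otimes n}[X_1,\dotsc,X_n],
\]
with $X$ even and central. For $r\in R$, let $r_i$ be its copy in the $i$-th factor. The group $S_n$ permutes the factors of $R^{\otimes n}$. We write ${}^wp$ for the action that permutes only the variables.

Set $t_{i,j}=\sum_{b\in B}b_ib_j^\vee$. For $z\in\kk$, the algebra $H_n(A,z)$ is generated by $A^{\otimes n}$ and even elements $T_1,\dotsc,T_{n-1}$, subject to the braid relations of type $A$ and
\[
 T_i^2=zt_{i,i+1}T_i+1,\qquad T_i\ba=s_i(\ba)T_i\quad(\ba\in A^{\otimes n}).
\]
We use the following identities (see \cite[\S2.1]{RS20}), in which $s_{i,j}$ is a transposition:
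\begin{equation}\label{tele}
 t_{i,j}=t_{j,i},\quad \ba t_{i,j}=t_{i,j}s_{i,j}(\ba),\quad
 \tr_j(t_{i,j}a_j)=a_i,\quad T_i-T_i^{-1}=zt_{i,i+1}.
\end{equation}
In particular, $t_{i,j}^2$ is central in $A^{\otimes n}$.

\subsection{Affine and cyclotomic algebras}

Fix $c,\alpha,\beta\in\kk$, and put $\omega=\alpha X+\beta$ and $z=c\alpha$.

\begin{defin}
The algebra $\cH_n$ is generated by $H_n(A,z)$ and $R^{\otimes n}$, which share the subalgebra $A^{\otimes n}$, subject to
\[
 T_iX_j=X_jT_i\quad(j\ne i,i+1),\qquad T_iX_iT_i=X_{i+1}-c\beta\,t_{i,i+1}T_i .
\]
Let $f\in Z(A)_0[X]$ be monic of degree $d\ge1$, and \emph{assume that $\omega$ is invertible in $R/fR$}. We set $\cH_n^f=\cH_n/\langle f_1\rangle$ and $\cH_0=\cH_0^f=\kk$.
\end{defin}

A direct check on generators, extended by the twisted Leibniz rule as in \cite[Lem.~3.3]{RS20}, gives
\begin{equation}\label{pass}
 T_i\omega_iT_i=\omega_{i+1},\qquad
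 T_ip=s_i(p)T_i+c\,\omega_{i+1}t_{i,i+1}\frac{p-{}^{s_i}p}{X_{i+1}-X_i}\quad(p\in R^{\otimes n}).
\end{equation}
Juxtaposition defines a homomorphism $\cH_j\otimes\cH_k\to\cH_{j+k}$. We denote the image of $h\otimes h'$ by the same symbol.

\begin{lem}\label{pbw}
The elements $\ba X^\lambda T_w$, with $\ba\in B^{\otimes n}$, $\lambda\in\N^n$ and $w\in S_n$, form a basis of $\cH_n$.
\end{lem}

\begin{proof}
They span by \eqref{pass}. By base change, it suffices to prove independence over $\kk[\alpha]$ with $\alpha$ an indeterminate. There $X_i\mapsto\alpha^{-1}(X_i-\beta)$ defines a homomorphism to $H_n^\aff(A[\alpha^{\pm1}],c\alpha)$. The latter algebra has basis $\ba X^\lambda T_w$ with $\lambda\in\Z^n$ \cite[Cor.~3.11]{RS20}, so the images of our elements are independent.
\end{proof}

\begin{eg}[Quantum cyclotomic wreath algebras]\label{eg:quantum}
Take $\omega=X$ and $c=z$. The assumption on $f$ says that its constant term is invertible. The algebra $H_n^\aff(A,z)$ is obtained from $\cH_n$ by inverting the $X_i$, and $\cH_n^f=H_n^f(A,z)$ by \cite[Cor.~3.12, Prop.~4.5]{RS20}.
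\end{eg}

\begin{eg}[Degenerate algebras]\label{eg:deg}
Take $\omega=1$ and $c=1$. Then $\cH_n$ is the affine wreath product algebra of \cite{Sav20}, and $f$ is unrestricted.
\end{eg}

Let $\cZ_n=\big(Z(A^{\otimes n})[X_1,\dotsc,X_n]\big)^{S_n}$. We call its elements \emph{symmetric polynomials}. If $\kk$ is a field, then $Z(A^{\otimes n})=Z(A)^{\otimes n}$. The case $L=\kk$ of the next lemma says that $\cZ_n$ is central.

\begin{lem}\label{central}
Let $L$ be a purely even $\kk$-module. If $p\in R^{\otimes n}\otimes L$ is $S_n$-invariant and commutes with $A^{\otimes n}$, then it commutes with $\cH_n$ in the bimodule $\cH_n\otimes L$.
\end{lem}

\begin{proof}
Let $t=t_{i,i+1}$. Each coefficient $\ba$ of $p$ satisfies $t\ba=\ba t=t\,s_i(\ba)$. Hence $t\cdot{}^{s_i}p=t\,s_i(p)=tp$, and \eqref{pass} gives $T_ip=pT_i$.
\end{proof}

\section{The trace form}\label{sec:trace}

We expand rational functions as Laurent series in the inverse of the last variable, whose coefficients are Laurent series in the inverse of the preceding variable, and so on. Thus $(X_j-X_i)^{-1}=\sum_{e\ge0}X_i^eX_j^{-e-1}$ for $i<j$. We write $\{F\}_+$ for the polynomial part of $F$ in the last variable, $\Res_i$ for the coefficient of $X_i^{-1}$, and $\Res=\Res_1\dotsm\Res_n$. For $i<j$, set
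\[
 \kappa_{i,j}=1-\frac{c^2t_{i,j}^2\,\omega_i\omega_j}{(X_j-X_i)^2}.
\]
This series has central coefficients and equals $1+O(X_j^{-1})$, so it is invertible.

\subsection{Partial traces}

Let $K_n=\cH_nT_n\cH_n\subseteq\cH_{n+1}$, with $K_0=0$. It is stable under multiplication by $A^{\otimes(n+1)}$ on both sides. In this subsection and the next, $t=t_{n,n+1}$ and $\equiv$ denotes congruence modulo $K_n$.

For $r\in R$, put $r^\flat=\{r_{n+1}/(X_{n+1}-X_n)\}_+$. By \eqref{pass} and \eqref{tele},
\begin{equation}\label{flat}
 T_nr_{n+1}=r_nT_n+c\,\omega_{n+1}t\,r^\flat,\qquad r_{n+1}T_n=T_nr_n+c\,\omega_{n+1}r^\flat t .
\end{equation}
Multiplying by elements of $R^{\otimes n}$, we obtain, for $p\in R^{\otimes(n+1)}$,
\begin{equation}\label{curl}
 T_np\equiv c\,\omega_{n+1}\Big\{\frac{tp}{X_{n+1}-X_n}\Big\}_+,\qquad
 pT_n\equiv c\,\omega_{n+1}\Big\{\frac{pt}{X_{n+1}-X_n}\Big\}_+ .
\end{equation}

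\begin{lem}\label{decomp}
We have $\cH_{n+1}=(\cH_n\otimes R)\oplus K_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{pbw}, $\cH_{n+1}$ is a free left $\cH_n$-module on the elements $r_{n+1}T_n\dotsm T_j$, where $1\le j\le n+1$ and $r$ runs over a basis of $R$. For $j\le n$, \eqref{flat} allows us to replace these by $T_nr_nT_{n-1}\dotsm T_j$. The new elements generate $K_n$ as a left $\cH_n$-module, because $T_n$ commutes with $\cH_{n-1}$.
\end{proof}

For $r\in R$, define
\[
 r'_{n+1}=T_n\dotsm T_1r_1T_1^{-1}\dotsm T_n^{-1},\qquad
 r''_{n+1}=T_n^{-1}\dotsm T_1^{-1}r_1T_1\dotsm T_n .
\]

\begin{lem}\label{conj}
Let $r,v\in R$.
\begin{enumerate}
\item For $h\in\cH_n$, we have $T_nhT_n\equiv T_nhT_n^{-1}\equiv T_n^{-1}hT_n$, and these elements lie in $K_n$ if $h\in K_{n-1}$. In particular, $r'_{n+1}\equiv r''_{n+1}$.
\item The difference $r'_{n+1}-r_{n+1}$ is congruent to an element of $R^{\otimes(n+1)}$ whose degree in $X_{n+1}$ is less than $\deg r$. Moreover,
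\[
 (\omega v)'_{n+1}\equiv\omega_{n+1}\{v_{n+1}\kappa_{1,n+1}\dotsm\kappa_{n,n+1}\}_+ .
\]
\item The map $h\otimes r\mapsto hr'_{n+1}$ is an isomorphism of $\cH_n$-bimodules $\cH_n\otimes R\to\cH_{n+1}/K_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The differences are $zT_nht$ and $zthT_n$, which lie in $K_n$. The second assertion follows from $T_nT_{n-1}T_n=T_{n-1}T_nT_{n-1}$, and the third follows by induction.

(b) Using \eqref{flat}, then $\omega_{n+1}T_n^{-1}=T_n\omega_n$, and then \eqref{curl}, we get
\[
 T_nr_nT_n^{-1}=r_{n+1}-c\,r^\flat t\,T_n\omega_n
 \equiv r_{n+1}-c^2t^2\omega_n\omega_{n+1}\Big\{\frac{r_{n+1}}{(X_{n+1}-X_n)^2}\Big\}_+ .
\]
The correction term has degree less than $\deg r$ in $X_{n+1}$. For $r=\omega v$, the right side is $\omega_{n+1}\{v_{n+1}\kappa_{n,n+1}\}_+$. Both claims now follow by induction on $n$, using (a), the fact that $T_n$ commutes with $R^{\otimes(n-1)}$, and the identity $\{\{F\}_+\kappa_{n,n+1}\}_+=\{F\kappa_{n,n+1}\}_+$.

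(c) The map is an isomorphism of left modules by (b) and Lemma~\ref{decomp}. The element $r'_{n+1}$ commutes with $A^{\otimes n}$ and with $T_1,\dotsc,T_{n-1}$. Since $r'_2\in R^{\otimes2}+K_1$, we have $[X_1,r'_2]\in K_1$. Conjugating by $T_n\dotsm T_2$ and using (a) gives $[X_1,r'_{n+1}]\in K_n$. Finally, $A^{\otimes n}$, $X_1$ and $T_1,\dotsc,T_{n-1}$ generate $\cH_n$.
\end{proof}

Since $\omega$ is a central unit of $R/fR$, there is a unique trace $\phi$ on $R$ such that
\[
 \phi(fR)=0,\qquad \phi(\omega v)=\Res\tr(v/f)\quad(v\in R).
\]
By Lemma~\ref{conj}(c), we can define an $\cH_n$-bimodule map
\[
 E_{n+1}\colon\cH_{n+1}\to\cH_n,\qquad E_{n+1}(K_n)=0,\quad E_{n+1}(hr'_{n+1})=h\,\phi(r).
\]
Lemma~\ref{conj}(a) gives $E_{n+1}(T_nhT_n)=E_n(h)$ for $h\in\cH_n$. We set $\tau=\tau_n=E_1\dotsm E_n\colon\cH_n\to\kk$.

\subsection{Symmetric algebra structure}

\begin{prop}\label{symm}
The algebra $\cH_n^f$ is free over $\kk$ of rank $n!\,(d|B|)^n$, and $\tau$ induces a symmetrizing trace on it.
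\end{prop}

\begin{proof}
We first show by induction that $\tau$ is a trace on $\cH_n$. We have $\tau_1=\phi$. The map $\tau_{n+1}$ kills commutators with $\cH_n$, since $E_{n+1}$ is a bimodule map. It kills commutators with $a_{n+1}$, since $a_{n+1}r'_{n+1}=(ar)'_{n+1}$ and $r'_{n+1}a_{n+1}=(ra)'_{n+1}$. It remains to compare $\tau(T_nu)$ and $\tau(uT_n)$. If $u=hT_nh'$ with $h,h'\in\cH_n$, both equal $\tau_{n-1}(E_n(h)E_n(h'))$. If $u=h\,a_{n+1}X_{n+1}^m$, then \eqref{flat} gives
\[
 T_nu\equiv qt\cdot ha_{n+1},\qquad uT_n\equiv ha_{n+1}\cdot qt
\]
for a single $q\in\kk[X_n,X_{n+1}]$. These have the same value under $\tau$, by the cases already treated. So $\tau$ is a trace. It descends to $\cH_n^f$, because $\tau(f_1u)=\phi(fE_2\dotsm E_n(u))=0$.

By Lemma~\ref{conj}(c) and induction, $\cH_{n+1}^f$ is generated as a left $\cH_n^f$-module by the elements $T_n\dotsm T_j(bX^m)'_j$ with $1\le j\le n+1$, $b\in B$ and $0\le m<d$. So $\cH_n^f$ is spanned by $n!\,(d|B|)^n$ elements, and it suffices to show that their Gram matrix is invertible. For this we may assume that $\kk$ is a field, and show that the form $\tau(uv)$ has rank $n!\,(d|B|)^n$.

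Suppose $\alpha\ne0$. Taking $\omega$ as the new variable rescales $\phi$ and puts us in Example~\ref{eg:quantum}. By \cite[Th.~4.10, Th.~4.16]{RS20}, the algebra has the stated dimension and has a symmetrizing trace $\tr_f^n$. This trace is the composite of bimodule maps $\tr^f_{j+1}$ that kill $K_j$ and send $(aX^m)_{j+1}$ to $\delta_{m,0}\tr(a)$ for $0\le m<d$; see the discussion before \cite[Prop.~4.18]{RS20}. Put $\zeta=-f(0)^{-1}$. For $0\le m<d$ we have $\phi(aX^m)=\delta_{m,0}\tr(\zeta a)$. By Lemma~\ref{conj}(b), this equals $\tr^f_{j+1}(\zeta_{j+1}(aX^m)'_{j+1})$. Hence $\tau(u)=\tr_f^n(\zeta^{\otimes n}u)$, which is nondegenerate.

Suppose $\alpha=0$, so that $z=0$ and $\beta\ne0$. Filter $\cH_n$ by degree in the $X_i$. The associated graded algebra is $R^{\otimes n}\rtimes S_n$. The map $E_{j+1}$ lowers degree by at least $d-1$. On the associated graded it kills the permutations that move $j+1$, and sends $h\,(aX^m)_{j+1}$ to $\beta^{-1}\delta_{m,d-1}\tr(a)h$. Therefore the matrix pairing $\ba X^\lambda T_w$ with $T_v^{-1}X^{(d-1,\dotsc,d-1)-\mu}\bb^\vee$, for $0\le\lambda_i,\mu_i<d$, is block triangular with respect to $|\lambda|$ and $|\mu|$, with invertible diagonal blocks.
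\end{proof}

In particular, $\zeta\mapsto\tau(-\,\zeta)$ identifies $Z(\cH_n^f)$ with $\Hom_\kk(C(\cH_n^f),\kk)$.

\subsection{A residue formula}

A \emph{word} is a product $g=g_1\dotsm g_n\in\cH_n$ in which each $g_i$ is either $T_{i-1}$ (allowed for $i\ge2$) or $(a\omega X^m)_i$, with $a\in A$ homogeneous and $0\le m<d$. In these two cases we put, respectively,
\[
 \hat g_i=\frac{c\,t_{i-1,i}}{X_i-X_{i-1}},\qquad \hat g_i=(aX^m)_i .
\]
Let $\hat g=\hat g_1\dotsm\hat g_n$ and $\Omega=\prod_if_i^{-1}\prod_{i<j}\kappa_{i,j}^{-1}$.

\begin{prop}\label{residue}
For every word $g$ and every $p\in R^{\otimes n}$, we have $\tau(gp)=\Res\tr(\hat g\,p\,\Omega)$.
\end{prop}

\begin{proof}
Put $\Omega_n=f_n^{-1}\prod_{i<n}\kappa_{i,n}^{-1}$. Since $\Omega_n=O(X_n^{-1})$, we have $\Res_n(\{F\}_+\Omega_n)=\Res_n(F\Omega_n)$ for any series $F$. We claim that
\[
 E_n(\omega_nF)=\Res_n\tr_n(F\Omega_n)\qquad(F\in R^{\otimes n}).
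\]
Both sides are left $R^{\otimes(n-1)}$-linear. By unitriangularity, it suffices to take $F=\{v_n\prod_{i<n}\kappa_{i,n}\}_+$ with $v\in R$. Then both sides equal $\phi(\omega v)$, by Lemma~\ref{conj}(b).

The claim and \eqref{curl} give $E_n(g_np)=\Res_n\tr_n(\hat g_np\,\Omega_n)\in R^{\otimes(n-1)}$. Since $\tau_n(gp)=\tau_{n-1}(g_1\dotsm g_{n-1}E_n(g_np))$, the result follows by induction.
\end{proof}

\section{Spanning the cocenter}\label{sec:span}

\subsection{Cycles}

Every $N\in\N$ can be written uniquely as $N=kd-1-m$ with $k\ge1$ and $0\le m<d$. We write $k=k(N)=\lfloor N/d\rfloor+1$ and define
\[
 e_N(a)=(a\omega X^m)_1\,T_1\dotsm T_{k-1}\in\cH_k\qquad(a\in A).
\]
The words are exactly the products $g=e_{N_1}(a^{(1)})\otimes\dotsb\otimes e_{N_\ell}(a^{(\ell)})$. We call $(N_1,\dotsc,N_\ell)$ the \emph{type} of $g$ and $N_1+\dotsb+N_\ell$ its \emph{degree}. We say that $g$ is \emph{ordered} if its type is weakly increasing.

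\begin{lem}\label{slide}
Let $V$ be an $A^{\otimes k}$-bimodule. Suppose $\delta\in V$ is even and $\delta\ba=\sigma(\ba)\delta$ for all $\ba$, where $\sigma=s_1\dotsm s_{k-1}$. Then the class of $a_i\delta$ in $V/[A^{\otimes k},V]$ is independent of $i$ and depends only on $[a]\in C(A)$.
\end{lem}

\begin{proof}
Write $\sim$ for equality of classes. We have $a_i\delta\sim\delta a_i=a_{\sigma(i)}\delta$. In the same way,
\[
 a_1b_1\delta\sim a_2b_1\delta\sim\dotsb\sim a_kb_1\delta\sim(-1)^{\bar a\bar b}b_1a_1\delta. \qedhere
\]
\end{proof}

Write $C=C(A)$ and $C_n=C(\cH_n^f)$. By Lemma~\ref{slide}, the rule $[h]\otimes[a]\mapsto[h\otimes e_N(a)]$ defines a map $C_{n-k(N)}\otimes C\to C_n$. Let $F^s\subseteq C_n$ be the sum of the images of these maps over all $N\ge s$ with $k(N)\le n$.

\begin{lem}\label{tail}
For $0\le k<n$, we have $[\cH_{n-k}T_{n-k}\dotsm T_{n-1}]\subseteq F^{kd}$. In particular, $F^0=C_n$ for $n\ge1$.
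\end{lem}

\begin{proof}
Put $j=n-k-1$. The elements $a\omega X^e$ with $e<d$ span $R/fR$. So Lemma~\ref{conj} shows that, modulo $\langle f_1\rangle$,
\[
 \cH_{j+1}=K_j+\sum_{e<d}\cH_j(A\omega X^e)_{j+1}.
\]
The last sum contributes classes $[h\otimes e_N(a)]$ with $k(N)=k+1$, so that $N\ge kd$. Since $\cH_j$ commutes with $T_{j+1},\dotsc,T_{n-1}$, we have
\begin{equation}\label{longer}
 [K_jT_{j+1}\dotsm T_{n-1}]\subseteq[\cH_jT_j\dotsm T_{n-1}]\qquad(j\ge1).
\end{equation}
We conclude by descending induction on $k$.
\end{proof}

\subsection{Reordering}

\begin{lem}\label{swap}
For $h\in\cH_i$ and homogeneous $a,b\in A$, we have
\[
 [h\otimes e_{N'}(b)\otimes e_N(a)]-(-1)^{\bar a\bar b}[h\otimes e_N(a)\otimes e_{N'}(b)]\in F^{\min(N,N')+1}.
\]
In particular, $[h\otimes e_{N'}(b)\otimes e_N(a)]\in F^{N+1}$ if $N'>N$.
\end{lem}

\begin{proof}
Write $T_{[p,q]}=T_p\dotsm T_{q-1}$, $e_N(a)=r_1T_{[1,k]}$ and $e_{N'}(b)=v_1T_{[1,l]}$, where $r=a\omega X^m$. By Lemma~\ref{conj}, the elements $r_{l+1}$, $r'_{l+1}$ and $r''_{l+1}$ agree modulo the $\cH_l$-bimodule
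\[
 U=K_l+\sum_{e<m}\cH_l(A\omega X^e)_{l+1}.
\]
By \eqref{longer} and Lemma~\ref{tail}, $[h\otimes UT_{[l+1,l+k]}]\subseteq F^{N+1}$. So, modulo $F^{N+1}$, we may replace $e_{N'}(b)\otimes e_N(a)$ by
\[
 u=v_1T_{[1,l]}\,r'_{l+1}T_{[l+1,l+k]} .
\]
Consider the braid that exchanges a block of $k$ strands with a block of $l$ strands:
\begin{align*}
 W&=(T_l\dotsm T_1)(T_{l+1}\dotsm T_2)\dotsm(T_{l+k-1}\dotsm T_k)\\
  &=(T_l\dotsm T_{l+k-1})\dotsm(T_2\dotsm T_{k+1})(T_1\dotsm T_k).
\end{align*}
The first expression gives $W^{-1}r'_{l+1}W=r_1$, and the second gives $W^{-1}v_1W=v''_{k+1}$. Also $W^{-1}T_{[1,l]}W=T_{[k+1,k+l]}$ and $W^{-1}T_{[l+1,l+k]}W=T_{[1,k]}$. Therefore
\[
 W^{-1}uW=v''_{k+1}\,r_1T_{[1,k]}\,T_{[k+1,k+l]} .
\]
By the first step, with the two cycles exchanged, we may replace $v''_{k+1}$ by $v_{k+1}$ modulo $F^{N'+1}$. This gives $(-1)^{\bar a\bar b}e_N(a)\otimes e_{N'}(b)$.
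\end{proof}

Let $\sS=\bigoplus_\ell(C[y]^{\otimes\ell})_{S_\ell}$ be the symmetric algebra of $C[y]$, defined using coinvariants, with $y$ even. A monomial $\prod_{i=1}^\ell(a^{(i)}y^{N_i})$ has \emph{length} $\ell$, \emph{degree} $\sum N_i$ and \emph{weight} $\sum k(N_i)$. We write $\sS^\ell$ for the part of length $\ell$, $\sS_N$ for the part of degree $N$, and $\sM_n$ for the part of weight $n$. We put $\sS_N^\ell=\sS^\ell\cap\sS_N$ and $\sM_{n,N}=\sM_n\cap\sS_N$. For $n\ge1$, the module $\sM_n$ lies in degrees less than $nd$.

Let $\tilde\sM_n=\bigoplus_{\bN}C^{\otimes\ell}$, summed over the weakly increasing types $\bN=(N_1,\dotsc,N_\ell)$ of weight $n$. We order these types lexicographically, reading from the right. There is a natural surjection $\pr\colon\tilde\sM_n\to\sM_n$. There is also a map $\tilde\Theta\colon\tilde\sM_n\to C_n$ that sends a pure tensor to the class of the corresponding ordered word.

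\begin{prop}\label{span}
\begin{enumerate}
\item The map $\tilde\Theta$ is surjective. More precisely, $F^s$ is spanned by ordered words with $N_\ell\ge s$.
\item If $x$ lies in the summand of type $\bN$ and $\pr(x)=0$, then $\tilde\Theta(x)$ is a linear combination of ordered words of types greater than $\bN$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We use induction on $n$ and descending induction on $s$. Modulo $F^{s+1}$, the module $F^s$ is spanned by classes $[h\otimes e_s(a)]$ in which $h$ is an ordered word, possibly empty. Either $h\otimes e_s(a)$ is ordered, or its class lies in $F^{s+1}$ by Lemma~\ref{swap}.

(b) We may assume that $x=x'-s_i(x')$, where $x'$ is a pure tensor and $N_i=N_{i+1}$. If $i+1=\ell$, apply Lemma~\ref{swap} and (a). Otherwise, by induction on $\ell$, the class $\tilde\Theta(x)$ is a combination of classes $[h\otimes e_{N_\ell}(a)]$ with $h$ ordered of type greater than $(N_1,\dotsc,N_{\ell-1})$. Such a word is either ordered of type greater than $\bN$, or has its class in $F^{N_\ell+1}$. In the latter case we apply (a).
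\end{proof}

\section{Description of the center}\label{sec:center}

\subsection{Pairing with symmetric polynomials}

For $h\in\cH_n$ and $\lambda\in\N^n$, define $h_\lambda\in A^{\otimes n}$ by requiring $\tr(h_\lambda\bb)=\tau(hX^\lambda\bb)$ for all $\bb\in A^{\otimes n}$. Identifying $C[y]^{\otimes n}$ with $C(A^{\otimes n})[y_1,\dotsc,y_n]$, put
\[
 \Phi_N(h)=\sum_{|\lambda|=N}[h_\lambda]\,y^\lambda\in\sS_N^n,\qquad \Phi=(\Phi_N)_{N\ge0}.
\]

\begin{lem}\label{dual}
The map $\Phi$ factors through $C_n$. For each linear map $\theta\colon\sS_N^n\to\kk$, there is a homogeneous $p\in\cZ_n$ of degree $N$ with $\theta\Phi_N(h)=\tau(hp)$ for all $h$. Every such $p$ arises in this way.
\end{lem}

\begin{proof}
Let $L$ be any $\kk$-module, regarded as even. The rule $\theta([\ba]y^\lambda)=\tr(\ba p_\lambda)$ gives a bijection between linear maps $\theta\colon\sS^n_N\to L$ and elements $p=\sum_{|\lambda|=N}p_\lambda X^\lambda$ of $R^{\otimes n}\otimes L$ that are $S_n$-invariant and commute with $A^{\otimes n}$. By construction, $\theta\Phi_N(h)=\tau(hp)$. By Lemma~\ref{central} and Proposition~\ref{symm}, this expression vanishes on commutators and on $\langle f_1\rangle$. Taking $\theta$ to be the identity of $\sS_N^n$ proves the first assertion. Taking $L=\kk$ proves the others.
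\end{proof}

For a word $g$, Proposition~\ref{residue} gives
\begin{equation}\label{glambda}
 g_\lambda=\Res(\hat g\,\Omega X^\lambda).
\end{equation}
The part of $\Omega$ of highest total degree is homogeneous of degree $-nd$. It equals
\[
 \bar\Omega=\prod_iX_i^{-d}\prod_{i<j}\bar\kappa_{i,j}^{-1},\qquad\text{where}\quad
 \bar\kappa_{i,j}=1-\frac{z^2t_{i,j}^2X_iX_j}{(X_j-X_i)^2}.
\]

\begin{lem}\label{lead}
Let $g$ be a word of degree $N$.
\begin{enumerate}
\item We have $\Phi_{N'}(g)=0$ for $N'<N$, and $g_\lambda=\Res(\hat g\,\bar\Omega X^\lambda)$ for $|\lambda|=N$.
\item We have $\Phi_N(e_0(a)\otimes g)=[a]\cdot\Phi_N(g)$ in $\sS$.
\item Suppose $g^*$ is obtained from $g$ by replacing two adjacent factors $e_M(a)\otimes e_M(b)$ with $e_M(b)\otimes e_M(a)$. Then $\Phi(g)=(-1)^{\bar a\bar b}\Phi(g^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The series $\hat g$ is homogeneous of degree $\sum_i(m_i-k_i+1)=nd-n-N$. So all terms of $\hat g\,\Omega X^\lambda$ have degree at most $|\lambda|-N-n$, while $\Res$ extracts a term of degree $-n$.

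(b) In the formula of (a), the first variable occurs only in $X_1^{\lambda_1-1}\prod_j\bar\kappa_{1,j}^{-1}$. Each $\bar\kappa_{1,j}^{-1}$ is a power series in $X_1/X_j$ with constant term $1$. So the residue vanishes unless $\lambda_1=0$, and in that case these factors may be replaced by $1$.

(c) Let $I$ and $J$ be the sets of positions of the two factors, each of size $k=k(M)$. Write $\Omega=\Omega'\prod_{p\in I,\,q\in J}\kappa_{p,q}^{-1}$. The last product has the form $1+\sum_{p,q}t_{p,q}^2G_{p,q}$, where the series $G_{p,q}$ have central coefficients. We treat these terms separately in \eqref{glambda}.

The permutation exchanging $I$ and $J$ preserves the order of every pair of positions outside $I\times J$. It therefore carries the series $\hat g\,\Omega'$ to $(-1)^{\bar a\bar b}\hat g^*\Omega'$. Since $\sS^n$ consists of coinvariants, this settles the term $1$.

For the other terms, put $\delta=t_{1,2}\dotsm t_{k-1,k}\in A^{\otimes k}$. The two factors contribute $a_1\delta\otimes b_1\delta$ to $\hat g$, times a scalar series. By Lemma~\ref{slide}, the map $\Delta\colon C\to C(A^{\otimes k})$, $[a]\mapsto[a_i\delta]$, is well defined and independent of $i$. Central elements act on cocenters, so moving $a$ to position $p$ and $b$ to position $q$ gives
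\[
 t_{p,q}^2\,[a_1\delta\otimes b_1\delta]=(\Delta\otimes\Delta)\,[t_{1,2}^2(a\otimes b)].
\]
Finally, in $C(A\otimes A)$ we have, by \eqref{tele},
\[
 [t_{1,2}^2(a\otimes b)]=[t_{1,2}(a\otimes b)t_{1,2}]=(-1)^{\bar a\bar b}[t_{1,2}^2(b\otimes a)]. \qedhere
\]
\end{proof}

By Lemma~\ref{lead}(c), there is a unique map $\Psi=(\Psi_N)\colon\sM_n\to\prod_N\sS_N^n$ with $\Psi\circ\pr=\Phi\circ\tilde\Theta$. By (a), $\Psi_{N'}$ vanishes on $\sM_{n,N}$ when $N'<N$. We define the \emph{leading term map}
\[
 \psi\colon\sS\to\sS,\qquad \psi|_{\sM_{n,N}}=\Psi_N\colon\sM_{n,N}\to\sS_N^n .
\]
By (b), it is linear over the subalgebra $\sS_0=\Sym(C)$.

\subsection{Leading terms}

We have $\sS=\sS_0\otimes\sU$, where $\sU=\Sym(yC[y])$. Each graded piece $\sU_N$ is a finitely generated $\kk$-module. Let $\epsilon\colon\sS\to\sU$ be the algebra map that is the identity on $\sU$ and sends $[a]\in C\subseteq\sS_0$ to $\tr(a)$.

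\begin{prop}\label{stable}
Suppose $c\in\kk^\times$. Then $\sU_N$ is spanned by the elements $\epsilon\Phi_N(g)$, where $g$ runs over the words of degree $N$, ordered or not, in all the algebras $\cH_n$.
\end{prop}

\begin{proof}
All constructions commute with base change. By Nakayama's lemma, we may assume that $\kk$ is a field. Let $\theta$ be a nonzero functional on $\sU_N$. We must find $g$ with $\theta\epsilon\Phi_N(g)\ne0$.

Take $n=3N+2$. Let $p=\sum p_\lambda X^\lambda$ correspond to $\theta\epsilon|_{\sS_N^n}$ as in Lemma~\ref{dual}. Since $\tr\neq0$, the map $\epsilon\colon\sS_N^n\to\sU_N$ is onto, so $p\ne0$. If $\lambda_i=0$, the $i$-th tensor factor of $p_\lambda$ is $1$, by the definition of $\epsilon$. Hence $p\in\Lambda_n$, where
\[
 \Lambda_j=\big((\kk+XR)^{\otimes j}\big)^{S_j}.
\]
Note that $\Lambda_j\subseteq\Lambda_{j-1}\otimes R$. Setting $X_j=0$ maps $\Lambda_j$ to $\Lambda_{j-1}\otimes1$. This map is injective in degrees less than $j$, because a monomial of such a degree omits some variable.

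For a word $g$ of degree $N$, Lemma~\ref{lead}(a) gives $\theta\epsilon\Phi_N(g)=D_1\dotsm D_n(p)$, where
\[
 D_j(P)=\Res_j\tr_j\big(\hat g_jX_j^{-d}Q\big),\qquad Q=\Big\{P\prod_{i<j}\bar\kappa_{i,j}^{-1}\Big\}_+ .
\]
We choose $g_n,g_{n-1},\dotsc,g_1$ in turn. Suppose $P\in\Lambda_{j-1}\otimes R$ is nonzero and homogeneous of degree $e\le N$, and has degree $\rho$ in $X_j$. Then $Q$ also lies in $\Lambda_{j-1}\otimes R$. It is homogeneous of degree $e$, and it has the same leading term $P_\rho X_j^\rho$ in $X_j$ as $P$.

\smallskip
\noindent\emph{Case $\rho<d$}: Take $g_j=(a\omega X^{d-1-\rho})_j$. Then $D_j(P)=\tr_j(a_jP_\rho)$ lies in $\Lambda_{j-1}$ and has degree $e-\rho$. It is nonzero for a suitable homogeneous $a$, since $\tr$ is nondegenerate.

\smallskip
\noindent\emph{Case $\rho\ge d$}: Take $g_j=T_{j-1}$; we check below that $j\ge N+2$ in this case. Write $\{X_j^{-d}Q\}_+=\sum_rr_j\,q^{(r)}$, where $r$ runs over the basis $\{bX^m\}$ of $R$ and $q^{(r)}\in\Lambda_{j-1}$. The $q^{(r)}$ are homogeneous and are not all zero. By \eqref{tele},
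\[
 D_j(P)=c\sum_rr_{j-1}\,q^{(r)}\in\Lambda_{j-2}\otimes R,
\]
and this has degree $e-d$. Let $e'\le N$ be the largest degree of a nonzero $q^{(r)}$. The part of $D_j(P)$ of degree $e'$ in $X_1,\dotsc,X_{j-2}$ is
\[
 c\sum_{\deg q^{(r)}=e'}r_{j-1}\cdot\big(q^{(r)}|_{X_{j-1}=0}\big).
\]
This is nonzero, because $e'<j-1$ and the elements $r$ are linearly independent.

\smallskip
The total degree drops at each step with $\rho>0$. If $\rho=0$ and $e>0$, then $D_j(P)$ is symmetric of positive degree, so $\rho>0$ at the next step. Hence the degree reaches zero within $2N$ steps. During those steps $j\ge N+2$, as required. Afterwards only the first case occurs, so $g_1$ is not of the form $T_{i}$. We obtain a word $g$ for which $D_1\dotsm D_n(p)$ is a nonzero scalar. By homogeneity, $g$ has degree $N$.
\end{proof}

\begin{prop}\label{split}
Suppose $c\in\kk^\times$. Then $\psi\colon\sM_{n,N}\to\sS_N^n$ is split injective for all $n$ and $N$. Consequently, for $n\ge1$, so is $(\Psi_N)_{N<nd}\colon\sM_n\to\bigoplus_{N<nd}\sS_N^n$.
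\end{prop}

\begin{proof}
The second assertion follows from the first by triangularity. We prove the first by induction on $N$, for all $n$ at once.

Let $g\in\cH_n$ be any word of degree $N$. By Proposition~\ref{span}(a), $\Phi(g)=\Psi(x)$ for some $x=\sum_{N'}x_{N'}\in\sM_n$. If the lowest nonzero component of $x$ had degree $N'<N$, we would have $\psi(x_{N'})=\Phi_{N'}(g)=0$, contrary to the induction hypothesis. Hence $\Phi_N(g)=\psi(x_N)$.

Proposition~\ref{stable} now shows that $\epsilon\psi(\sS_N)=\sU_N$. Since $\psi$ is $\sS_0$-linear, the map
\[
 \bar\psi=\epsilon\psi|_{\sU_N}\colon\sU_N\to\sU_N
\]
is surjective. A surjective endomorphism of a finitely generated module over a commutative ring is bijective \cite[Th.~2.4]{Mat86}. So $\bar\psi$ is bijective.

Let $I=\sS_0\cap\ker\epsilon$, and let $\sS_0^{\le n}$ be the part of $\sS_0$ of length at most $n$. The automorphism $[a]\mapsto[a]-\tr(a)$ of $\sS_0$ preserves $\sS_0^{\le n}$ and carries the augmentation ideal to $I$. Thus each $I^j$ is a $\kk$-module summand of $\sS_0$, and $\sS_0=\sS_0^{\le n}\oplus I^{n+1}$. On
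\[
 I^j\sS_N/I^{j+1}\sS_N=(I^j/I^{j+1})\otimes\sU_N,
\]
the map $\psi$ acts as $1\otimes\bar\psi$. It therefore induces an automorphism of $\sS_N/I^{n+1}\sS_N\cong\sS_0^{\le n}\otimes\sU_N$. This module contains $\sM_{n,N}$ as a direct summand, namely its part of weight $n$. So the composite $\sM_{n,N}\xrightarrow{\psi}\sS_N^n\to\sS_N/I^{n+1}\sS_N$ is split injective, and hence so is its first factor.
\end{proof}

\subsection{Cocenter and center}

\begin{theo}[Cocenter]\label{cocenter}
For every $c\in\kk$, there is an isomorphism $\Theta\colon\sM_n\to C(\cH_n^f)$ given by
\[
 \prod_{i=1}^\ell\big([a^{(i)}]y^{N_i}\big)\mapsto\big[e_{N_1}(a^{(1)})\otimes\dotsb\otimes e_{N_\ell}(a^{(\ell)})\big],\qquad N_1\le\dotsb\le N_\ell .
\]
In particular, $Z(\cH_n^f)\cong\Hom_\kk(\sM_n,\kk)$ as $\kk$-modules.
\end{theo}

\begin{proof}
By base change, it suffices to work over $\kk[c]$ with $c$ an indeterminate. The module $\sM_n[c]$ embeds in $\sM_n[c^{\pm1}]$. So $\Psi$ is injective, by Proposition~\ref{split}. Since $\tilde\Theta$ is surjective, we need only show that $\ker\tilde\Theta=\ker\pr$. The inclusion $\subseteq$ follows from $\Psi\circ\pr=\Phi\circ\tilde\Theta$.

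For the other inclusion, we may take $x\in\ker\pr$ in a single summand, and we use descending induction on its type. By Proposition~\ref{span}(b), $\tilde\Theta(x)=\tilde\Theta(x')$ with $x'$ supported on greater types. Then $\Psi(\pr x')=\Psi(\pr x)=0$, so $\pr x'=0$. Each component of $x'$ therefore lies in $\ker\pr$, and $\tilde\Theta(x')=0$ by induction.
\end{proof}

\begin{theo}[Center]\label{center}
Let $n\ge1$.
\begin{enumerate}
\item If $c\in\kk^\times$, then $Z(\cH_n^f)$ is the image of $\cZ_n$. Symmetric polynomials of degree at most $nd-1$ suffice, and those of degree less than $nd-1$ do not.
\item If $c\notin\kk^\times$ and $n\ge2$, then $Z(\cH_n^f)$ is not even contained in the image of $R^{\otimes n}$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose $c\in\kk^\times$ and let $\zeta$ be central. By Theorem~\ref{cocenter} and Proposition~\ref{split}, the map $(\Phi_N)_{N<nd}$ is split injective on $C_n$. So the trace $\tau(-\,\zeta)$ equals $\sum_{N<nd}\theta_N\Phi_N$ for some functionals $\theta_N$. By Lemma~\ref{dual}, it equals $\tau(-\,p)$ for some $p\in\cZ_n$ of degree less than $nd$. Since $\tau$ is nondegenerate, $\zeta$ is the image of $p$.

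For the remaining claims, choose $a\in A$ with $\tr(a)=1$, and let $g=e_{nd-1}(a)\in\cH_n$. The module $Cy^{nd-1}$ is a summand of $\sM_n$. So Theorem~\ref{cocenter} provides a trace with value $1$ on $g$, that is, a central element $\zeta$ with $\tau(g\zeta)=1$. On the other hand, let $p\in R^{\otimes n}$. Then $\tau(gp)=0$ if $\deg p<nd-1$, by Lemma~\ref{lead}(a). Also $\tau(gp)\in c^{n-1}\kk$, by Proposition~\ref{residue}.
\end{proof}

\begin{cor}\label{main}
For $n\ge2$, the map $Z(H_n^\aff(A,z))\to Z(H_n^f(A,z))$ is surjective if and only if $z\in\kk^\times$. In that case, every trace on $H_n^f(A,z)$ has the form $\tr_f^n(-\,p)$ with $p\in\cZ_n$. For the degenerate algebras of Example~\ref{eg:deg}, the map $\cZ_n\to Z(\cH_n^f)$ is always surjective.
\end{cor}

\begin{proof}
The center of $H_n^\aff(A,z)$ contains $\cZ_n$ and consists of Laurent polynomials \cite[Lem.~3.14]{RS20}. In $H_n^f(A,z)$, each $X_i^{-1}$ is a polynomial in $X_i$, by the Cayley--Hamilton theorem. So the image of the affine center lies between the images of $\cZ_n$ and $R^{\otimes n}$. Now apply Theorem~\ref{center} to Examples~\ref{eg:quantum} and~\ref{eg:deg}, and recall that $\tr_f^n$ is symmetrizing.
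\end{proof}

\begin{cor}
Suppose that $\kk$ is a field and $c\ne0$, and that $2\ne0$ or $A$ is purely even. Filter $Z(\cH_n^f)$ by the degree of symmetric polynomials. Then
\[
 \sum_{n,N}\dim\gr_NZ(\cH_n^f)\,u^nv^N=\prod_{N\ge0}\frac{(1+u^{k(N)}v^N)^{\dim Z(A)_1}}{(1-u^{k(N)}v^N)^{\dim Z(A)_0}} .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{dual}, the $N$-th step of the filtration is dual to the image of $(\Psi_{N'})_{N'\le N}$. By Proposition~\ref{split}, this image is isomorphic to $\bigoplus_{N'\le N}\sM_{n,N'}$. Finally, $Z(A)$ is dual to $C(A)$.
\end{proof}

\begin{rem}
For $A=\kk$, Corollary~\ref{main} recovers \cite[Th.~B, Th.~C(1)]{HMSW26}, up to the normalization of the quadratic relation, and its degenerate case recovers \cite[Th.~1]{Bru08}. Theorem~\ref{cocenter} then gives a basis of the cocenter indexed by $d$-multipartitions of $n$, as in \cite{HS22}. Now take $A$ arbitrary, $c=1$, $\omega=1+zX$ and $f=X$. Then $\cH_n^f=H_n(A,z)$, and $X_i$ maps to the element $L_i$ defined by $L_1=0$ and $L_{i+1}=T_iL_iT_i+t_{i,i+1}T_i$. So, for \emph{every} $z$, the center of $H_n(A,z)$ consists of the symmetric polynomials in the $L_i$. For $A=\kk$ this is the Dipper--James conjecture, proved in \cite{FG06}.
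\end{rem}

\begin{thebibliography}{HMSW26}

\bibitem[Bru08]{Bru08}
J.~Brundan. Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$. \emph{Represent. Theory}, 12:236--259, 2008.

\bibitem[BSW20]{BSW20}
J.~Brundan, A.~Savage, and B.~Webster. Quantum Frobenius Heisenberg categorification. arXiv:2009.06690.

\bibitem[FG06]{FG06}
A.~Francis and J.~Graham. Centres of Hecke algebras: the Dipper--James conjecture. \emph{J. Algebra}, 306:244--267, 2006.

\bibitem[FH59]{FH59}
H.~K. Farahat and G.~Higman. The centres of symmetric group rings. \emph{Proc. Roy. Soc. London Ser. A}, 250:212--221, 1959.

\bibitem[GP93]{GP93}
M.~Geck and G.~Pfeiffer. On the irreducible characters of Hecke algebras. \emph{Adv. Math.}, 102:79--94, 1993.

\bibitem[HMSW26]{HMSW26}
J.~Hu, A.~Mathas, L.~Shi, and B.~Webster. The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties. arXiv:2610.25101.

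\bibitem[HS22]{HS22}
J.~Hu and L.~Shi. On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$. arXiv:2211.07069.

\bibitem[Lam99]{Lam99}
S.~Lambropoulou. Knot theory related to generalized and cyclotomic Hecke algebras of type $B$. \emph{J. Knot Theory Ramifications}, 8:621--658, 1999.

\bibitem[Mat86]{Mat86}
H.~Matsumura. \emph{Commutative ring theory}. Cambridge University Press, 1986.

\bibitem[McG12]{McG12}
K.~McGerty. On the centre of the cyclotomic Hecke algebra of $G(m,1,2)$. \emph{Proc. Edinb. Math. Soc.}, 55:497--506, 2012.

\bibitem[MS26]{MS26}
A.~Mathas and C.~Stroppel. RaFH and CRaFH superalgebras: Frobenius forms, representation theory and respectability. arXiv:2611.01803.

\bibitem[Neg14]{Neg14}
A.~Negu\c{t}. The shuffle algebra revisited. \emph{Int. Math. Res. Not. IMRN}, (22):6242--6275, 2014.

\bibitem[RS20]{RS20}
D.~Rosso and A.~Savage. Quantum affine wreath algebras. \emph{Doc. Math.}, 25:425--456, 2020. arXiv:1902.00143.

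\bibitem[Sav20]{Sav20}
A.~Savage. Affine wreath product algebras. \emph{Int. Math. Res. Not. IMRN}, (10):2977--3041, 2020.

\end{thebibliography}

\end{document}
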